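\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Et}{\mathbb{E}_\tau}
\newcommand{\Kt}{\mathcal{K}_\tau}

\title[Almost universal disposition and Fra\"iss\'e Fr\'echet spaces]{Almost universal disposition and the structure of Fra\"iss\'e Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

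\begin{abstract}
Bargetz, K\k{a}kol and Kubi\'s equipped the countable power of the Gurari\u{\i} space with semi-norms under which it is of almost universal disposition for finite-dimensional graded Fr\'echet spaces. We show that every separable Fra\"iss\'e Fr\'echet space is of almost universal disposition, in all semi-norms simultaneously, for the finite-dimensional spaces which are finitely representable in it. The proof rests on a structure theorem: every such space is a countable product of Fra\"iss\'e Banach spaces, with semi-norms obtained from the norms of the factors and from the universal operator on the Gurari\u{\i} space. In the graded case this reduces the classification completely to that of Fra\"iss\'e Banach spaces. We also answer a question of Kawach and L\'opez-Abad.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among the isometrically universal separable Banach spaces, the space $\G$ of Gurari\u{\i} \cite{Gur} is singled out by an extension property, called almost universal disposition:
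\begin{enumerate}
\item[(G)] If $X\subseteq Y$ are finite-dimensional normed spaces and $\eps>0$, then each isometric embedding of $X$ into $\G$ extends to an $\eps$-isometric embedding of $Y$.
\end{enumerate}
That (G) determines $\G$ up to isometry is a theorem of Lusky \cite{Lus}, see also \cite{KS}. Bargetz, K\k{a}kol and Kubi\'s \cite{BKK} carried this over to Fr\'echet spaces with a fixed sequence of semi-norms. Their main theorem says that $\G^\N$, with a suitable increasing sequence of semi-norms, is the unique separable graded Fr\'echet space satisfying (G) for finite-dimensional graded Fr\'echet spaces. The coordinate semi-norms give a non-graded version. In both results a single $\eps$ serves for infinitely many semi-norms.

The Gurari\u{\i} space is one of the Fra\"iss\'e Banach spaces of Ferenczi, L\'opez-Abad, Mbombo and Todorcevic \cite{FLMT}; further examples are the spaces $L_p[0,1]$ with $1\le p<\infty$ and $p\neq4,6,8,\dots$ Kawach and L\'opez-Abad \cite{KL} introduced Fra\"iss\'e Fr\'echet spaces, whose definition involves only finitely many semi-norms at a time. They showed that the two spaces of \cite{BKK} belong to this class, and they built further members from sequences of Fra\"iss\'e Banach spaces. They asked whether the control of all semi-norms at once, available for $\G^\N$, persists in general \cite[Problem~5.2]{KL}. They pointed out that the proof in \cite{BKK} depends on a universal operator on $\G$, and that similar operators might be needed for other Fra\"iss\'e Banach spaces.

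Our main result, Theorem~\ref{thm:main}, extends the theorem of \cite{BKK} from $\G^\N$ to \emph{every} separable Fra\"iss\'e Fr\'echet space $E$. If $X\subseteq Y$ are finite-dimensional and $Y$ is finitely representable in $E$, then each isometric embedding $X\to E$ extends to an embedding of $Y$ which is $\eps$-isometric in all semi-norms. Moreover, isometries between finite-dimensional subspaces of $E$ are approximated by bijective isometries of $E$, uniformly in all semi-norms.

It turns out that no new universal operators are needed. Theorem~\ref{thm:structure} shows that $E$ is a product $\prod_k B_k$ of Fra\"iss\'e Banach spaces. After a change of semi-norms which does not affect isometries, the $k$-th semi-norm is either the norm of the $k$-th coordinate, or else $B_k=\G$ and it comes from the operator used in \cite{BKK}. In particular, a Fra\"iss\'e Fr\'echet space with a continuous norm is normable. For graded spaces we also prove the converse (Proposition~\ref{prop:graded}). Finally we consider the question from \cite{KL} for almost isometric maps. There the answer is negative in general, and positive when the modulus in the Fra\"iss\'e property does not depend on the number of semi-norms (Propositions~\ref{prop:minimax} and~\ref{prop:example}).

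Sections~\ref{sec:models} and~\ref{sec:unique} adapt the level-by-level lifting of \cite{BKK} and the back-and-forth argument of \cite{KS,BKK}. The main work is in Section~\ref{sec:structure}. We construct there approximate reflections in the kernel of finitely many semi-norms, and from them a new semi-norm for which this kernel is an $M$-ideal. The passage from an intersection property of balls to a decomposition of the dual norm is a classical idea of Alfsen and Effros \cite{AE} and Lima \cite{Lima}, see \cite{HWW}; we include the short argument that we need.

\section{Preliminaries}

All spaces are real and all maps between them are linear. Every space carries a fixed sequence of semi-norms $\{\|\cdot\|_k\}_{k\in\N}$, and we put $p_l=\max_{k\le l}\|\cdot\|_k$ and $p_0=0$. It is a \emph{Fr\'echet space} if it is Hausdorff and complete, and it is \emph{graded} if the sequence is increasing. Auxiliary spaces need not be Hausdorff. A Banach space carries the constant sequence.

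A map $f$ is \emph{$\delta$-isometric at level $k$} if
\[
(1+\delta)^{-1}\|x\|_k\le\|fx\|_k\le(1+\delta)\|x\|_k\quad\text{for all }x.
\]
It is \emph{$(l,\delta)$-isometric} if this holds for $k\le l$, \emph{$\delta$-isometric} if it holds for all $k$, and \emph{isometric} if it is $0$-isometric. On a Hausdorff space a $\delta$-isometric map is an embedding. The group of bijective isometries of $E$ is denoted by $\Iso(E)$. A space $Y$ is \emph{finitely representable} in $E$ if each finite-dimensional subspace of $Y$ admits $(l,\delta)$-isometric maps into $E$ for all $l\in\N$ and $\delta>0$.

\begin{defi}\label{def:F}
A separable Fr\'echet space $E$ is \emph{Fra\"iss\'e} if it satisfies the following condition.
\begin{enumerate}
\item[(F)] For all $d,l\in\N$ and $\eps>0$ there is $\delta>0$ such that, whenever $\dim X\le d$ and $e,f\colon X\to E$ are $(l,\delta)$-isometric, some $g\in\Iso(E)$ satisfies
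\[
\|gex-fx\|_k\le\eps\|x\|_k\qquad(x\in X,\ k\le l).
\]
\end{enumerate}
\end{defi}

This is the notion of \cite{KL}, written without moduli, and for Banach spaces it is that of \cite{FLMT}. We include separability in the definition, and we allow finite-dimensional spaces, including $\{0\}$. It suffices to check (F) when $X\subseteq E$, the map $e$ is the inclusion and $p_l$ is a norm on $X$: restrict $e$ and $f$ to a complement of $\ker p_l$ and consider $fe^{-1}$. In particular, it does not matter whether the maps are required to be injective.

The next lemma is proved as for Banach spaces in \cite{FLMT}.

\begin{lemma}\label{lem:univ}
A separable space $Y$ which is finitely representable in a Fra\"iss\'e Fr\'echet space $E$ admits an isometric map into $E$.
\end{lemma}

\begin{proof}
Let $Y_1\subseteq Y_2\subseteq\dots$ be finite-dimensional with dense union. Choose $\delta_l\downarrow0$ such that $\delta_l$ works in (F) for $\dim Y_l$, $l$ and $2^{-l}$, and choose $(l,\delta_l)$-isometric maps $f_l\colon Y_l\to E$. Composing them successively with elements of $\Iso(E)$, we achieve $p_l(f_{l+1}y-f_ly)\le2^{-l}p_l(y)$ on $Y_l$. The pointwise limit is isometric on $\bigcup Y_l$ and extends to $Y$.
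\end{proof}

Let $B$ be a Banach space. A semi-norm $\nu$ on a finite-dimensional vector space $Y$ is called a \emph{$B$-semi-norm} if $\nu(y)=\|uy\|$ for some $u\colon Y\to B$. The space $\G$ is Fra\"iss\'e and contains every separable Banach space isometrically \cite{KS,FLMT}, so every semi-norm on $Y$ is a $\G$-semi-norm. We need some standard facts, compare \cite[Section~2]{FLMT}.

\begin{lemma}\label{lem:banach}
Let $B$ be a Fra\"iss\'e Banach space.
\begin{enumerate}
\item A pointwise limit of $B$-semi-norms on $Y$ is a $B$-semi-norm.
\item If $\nu$ is a $B$-semi-norm on $Y$, $X\subseteq Y$ and $\delta>0$, then every isometric map $e\colon(X,\nu)\to B$ has a $\delta$-isometric extension to $(Y,\nu)$.
\item If $B$ contains every $\ell_\infty^n$ isometrically, then $B$ is isometric to $\G$.
\item For all $d$ and $\eps>0$ there is $\eta>0$ with the following property. If $X$ is a semi-normed space with $\dim X\le d$, and $u,v\colon X\to B$ are non-expansive with $\bigl|\|ux\|-\|vx\|\bigr|\le\eta\|x\|$ on $X$, then $\|gux-vx\|\le\eps\|x\|$ on $X$ for some $g\in\Iso(B)$.
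\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\nu_j\to\nu$, then $\nu_j/\nu\to1$ uniformly on the non-zero vectors of a complement of $\ker\nu$. Apply Lemma~\ref{lem:univ} to this complement.

(2) Passing to a quotient, assume that $\nu$ is a norm. Let $Q$ be a projection of $Y$ onto $X$. By (F) there is an isometric $u\colon Y\to B$ with $u\restriction X$ as close to $e$ as we wish. Take $eQ+u(\id-Q)$.

(3) By (1) every semi-norm is a $B$-semi-norm, so $B$ satisfies (G) by (2). Now use Lusky's theorem.

(4) Suppose that $(X_j,u_j,v_j)$ is a counterexample for $\eta=1/j$. Passing to quotients and to a subsequence, and using Auerbach bases, we may assume that $X_j=\R^m$ with a norm between the $\ell_\infty$-norm and the $\ell_1$-norm, and that $\|u_j\cdot\|$ and $\|v_j\cdot\|$ converge to one semi-norm $\nu$. Both $u_j$ and $v_j$ tend to $0$ on $\ker\nu$. On a complement of $\ker\nu$, condition (F) gives $g_j\in\Iso(B)$ with $g_ju_j-v_j\to0$. This is a contradiction.
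\end{proof}

We use the universal operator of Cabello S\'anchez, Garbuli\'nska-W\k{e}grzyn and Kubi\'s \cite[Theorem~6.5]{CGK} in the form given in \cite[Theorem~2.1 and Proposition~2.2]{BKK}.

\begin{theorem}\label{thm:pi}
There are a non-expansive operator $\pi\colon\G\to\G$ and an isometric embedding $i\colon\G\to\G$ such that $\pi i=\id$, the kernel of $\pi$ is isometric to $\G$, and the following holds. Let $X\subseteq Y$ be finite-dimensional normed spaces, $T\colon Y\to\G$ non-expansive, and $e\colon X\to\G$ isometric with $\pi e=T\restriction X$. Then for every $\delta>0$ there is a $\delta$-isometric $f\colon Y\to\G$ with $f\restriction X=e$ and $\pi f=T$.
\end{theorem}

\section{A family of Fr\'echet spaces of almost universal disposition}\label{sec:models}

We first construct the spaces which occur in the structure theorem. Their semi-norms are denoted by $|\cdot|_k$, and we write $[x]_n=(|x|_1,\dots,|x|_n)$. A semi-norm $\rho$ on $\R^n$ is \emph{monotone} if $\rho(s)\le\rho(t)$ whenever $|s_j|\le|t_j|$ for all $j$.

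\begin{defi}
A \emph{type} is a sequence $\tau=(B_k,\rho_k)_{k\in\N}$, where $B_k$ is a Fra\"iss\'e Banach space, $\rho_k$ is a monotone semi-norm on $\R^{k-1}$ (so $\rho_1=0$), and $B_k=\G$ whenever $\rho_k\ne0$. We put $r_k(y)=\rho_k([y]_{k-1})$. The class $\Kt$ consists of all finite-dimensional spaces on which, for every $k$, the semi-norm $|\cdot|_k$ is a $B_k$-semi-norm and $|\cdot|_k\ge r_k$.
\end{defi}

The two classes of \cite{BKK} have $B_k=\G$ for all $k$, with $\rho_k(t)=|t_{k-1}|$ for $k\geq 2$ in the graded case and $\rho_k=0$ in the other. The classes built in \cite{KL} from sequences of Fra\"iss\'e Banach spaces have $\rho_k=0$ for all $k$.

Given $B_k$-semi-norms $\mu_k$ on a finite-dimensional space $Z$, the recursion
\begin{equation}\label{eq:hat}
\hat\mu_k=\max\{\mu_k,\rho_k(\hat\mu_1,\dots,\hat\mu_{k-1})\}
\end{equation}
turns $Z$ into a member of $\Kt$. If $z\in Z$, $y\in Y\in\Kt$ and $c\ge0$, then by induction
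\begin{equation}\label{eq:hat2}
\mu_k(z)\le c|y|_k\ \text{ for }k\le l\quad\Longrightarrow\quad\hat\mu_k(z)\le c|y|_k\ \text{ for }k\le l.
\end{equation}
In particular, if $\mu_k(z)=|y|_k$ for all $k$, then $\hat\mu_k(z)=|y|_k$ for all $k$.

\begin{defi}
A \emph{model of type $\tau$} is a separable Fr\'echet space $E$ whose finite-dimensional subspaces belong to $\Kt$ and which has the following lifting property for every $k$.
\begin{enumerate}
\item[(L$_k$)] Let $X\subseteq Y$ be finite-dimensional vector spaces, $T\colon Y\to E$ a map, and $\nu$ a $B_k$-semi-norm on $Y$ with $\nu\ge r_k\circ T$ and $\nu(x)=|Tx|_k$ on $X$. Then for every $\delta>0$ there is $S\colon Y\to E$ such that $S=T$ on $X$ and, for all $y\in Y$,
\begin{gather*}
|Sy-Ty|_j=0\quad(j<k),\\
(1+\delta)^{-1}\nu(y)\le|Sy|_k\le(1+\delta)\nu(y).
\end{gather*}
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:exist}
For every type $\tau$, the topology of $\prod_kB_k$ is generated by a sequence of semi-norms which makes it a model of type $\tau$.
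\end{prop}

\begin{proof}
We define $|x|_k=\|u_kx\|$ recursively, so that $|\cdot|_1,\dots,|\cdot|_k$ depend only on the first $k$ coordinates and generate the topology of $B_1\times\dots\times B_k$. If $\rho_k=0$, let $u_kx=x_k$. Then (L$_k$) follows from Lemma~\ref{lem:banach}(2), by changing only the $k$-th coordinate of $T$.

If $\rho_k\ne0$, identify $B_k$ with $\ker\pi$. The semi-norm $r_k$ is already defined, and by universality there is $w_k\colon\prod_jB_j\to\G$ with $\|w_kx\|=r_k(x)$. Let
\[
u_kx=iw_kx+x_k\in\G.
\]
Then $\pi u_k=w_k$, so $|\cdot|_k\ge r_k$. Also $\bigl||x|_k-\|x_k\|\bigr|\le r_k(x)$, which gives the claim about the topology. In the situation of (L$_k$), Theorem~\ref{thm:pi} applied to $Y/\ker\nu$ yields a $\delta$-isometric map $f\colon(Y,\nu)\to\G$ with $f=u_kT$ on $X$ and $\pi f=w_kT$. We obtain $Sy$ from $Ty$ by replacing the $k$-th coordinate with $fy-iw_kTy$.
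\end{proof}

We denote this model by $\Et$. Every model is of almost universal disposition for $\Kt$, in the following slightly refined sense.

\begin{prop}\label{prop:ext}
Let $E$ be a model of type $\tau$, let $X\subseteq Y\in\Kt$, and let $f\colon X\to E$ be isometric. Suppose that the numbers $\delta_k>0$ are bounded away from zero on $\{k\colon\rho_k\ne0\}$. Then $f$ has an extension $g\colon Y\to E$ which is $\delta_k$-isometric at level $k$ for every $k$.
\end{prop}

\begin{proof}
Choose $0<\eta_k\le\delta_k$ such that $c_k=\prod_{j\le k}(1+\eta_j)$ is at most $1+\delta_k$ whenever $\rho_k\ne0$. Let $g_0$ be any linear extension of $f$. Suppose that $g_{k-1}$ extends $f$ and that $|g_{k-1}y|_j\le c_{k-1}|y|_j$ for $j<k$. Put
\[
\nu(y)=\max\{|y|_k,r_k(g_{k-1}y)\}.
\]
Then $|y|_k\le\nu(y)\le c_{k-1}|y|_k$, and $\nu=|\cdot|_k$ if $\rho_k=0$. Thus $\nu$ is a $B_k$-semi-norm. On $X$ we have $\nu(x)=|fx|_k$, because $r_k(fx)\le|fx|_k=|x|_k$. Let $g_k$ be given by (L$_k$) for $g_{k-1}$, $\nu$ and $\eta_k$. It is $\delta_k$-isometric at level $k$ and satisfies the inductive assumption. Since $|g_ky-g_{k-1}y|_j=0$ for $j<k$, the maps $g_k$ converge to the required extension.
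\end{proof}

\section{Uniqueness and universality}\label{sec:unique}

This section is devoted to the following result. For $X=\{0\}$ its first part says that $\Et$ is the only model of type $\tau$.

\begin{prop}\label{prop:unique}
Let $E$ and $F$ be models of type $\tau$.
\begin{enumerate}
\item If $X\subseteq E$ is finite-dimensional, $f\colon X\to F$ is isometric and $\eps>0$, then there is a bijective isometry $h\colon E\to F$ with $|hx-fx|_k\le\eps|x|_k$ for all $x\in X$ and $k\in\N$.
\item The space $E$ is Fra\"iss\'e.
\item Every separable space whose finite-dimensional subspaces belong to $\Kt$ admits an isometric map into $E$.
\end{enumerate}
\end{prop}

For each Fra\"iss\'e Banach space $B$ fix numbers $\delta_B(d,\eps)\in(0,\eps]$ witnessing (F). Call a map defined on a finite-dimensional space $X$ \emph{$\eps$-good at level $k$} if it is $\delta_{B_k}(\dim X,\eps)$-isometric at level $k$, and \emph{$\eps$-good} if this holds at all levels. Proposition~\ref{prop:ext} applies to these tolerances, since they coincide for all $k$ with $\rho_k\neq0$.

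\begin{lemma}\label{lem:good}
Let $F$ be a model of type $\tau$, $X\subseteq Y\in\Kt$, $l\in\N\cup\{\infty\}$ and $0<\eps,\eps'\le1$. If $f\colon X\to F$ is $\eps$-good at all levels $k\le l$, then there is an $\eps'$-good map $g\colon Y\to F$ with $|gx-fx|_k\le2\eps|x|_k$ for $x\in X$ and $k\le l$.
\end{lemma}

\begin{proof}
Choose $u_k\colon Y\to B_k$ and $v_k\colon X\to B_k$ with $\|u_ky\|=|y|_k$ and $\|v_kx\|=|fx|_k$. For $k\le l$ we may assume, by (F) in $B_k$, that $\|u_kx-v_kx\|\le\eps|x|_k$. Apply \eqref{eq:hat} to $\mu_k(x,y)=\|v_kx+u_ky\|$ on $X\oplus Y$. By \eqref{eq:hat2}, we have $\hat\mu_k(x,0)=|fx|_k$ and $\hat\mu_k(0,y)=|y|_k$ for all $k$, and $\hat\mu_k(x,-x)\le\eps|x|_k$ for $k\le l$. By Proposition~\ref{prop:ext}, the isometric map $(x,0)\mapsto fx$ extends to a map $S\colon X\oplus Y\to F$ which is $\delta_{B_k}(\dim Y,\eps')$-isometric at each level $k$. Put $gy=S(0,y)$.
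\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $0<\eps\le1$ and $\eps_n=2^{-n}\eps$. Let $f_0\colon X_0\to F$ be $\eps$-good, where $X_0\subseteq E$ is finite-dimensional. The inverse of a good embedding is good. Hence Lemma~\ref{lem:good} with $l=\infty$ allows us to choose finite-dimensional spaces $X_0\subseteq X_2\subseteq\dots$ with dense union in $E$, finite-dimensional spaces $X_1\subseteq X_3\subseteq\dots$ with dense union in $F$, and $\eps_n$-good maps $f_n\colon X_n\to X_{n+1}$ such that
\begin{equation}\label{eq:baf}
|f_{n+1}f_nx-x|_k\le2\eps_n|f_nx|_k\le4\eps_n|x|_k\qquad(x\in X_n,\ k\in\N).
\end{equation}
Inserting $f_{n+2}f_{n+1}f_nx$, we get
\[
|f_{n+2}x-f_nx|_k\le(8\eps_n+8\eps_{n+1})|x|_k=12\eps_n|x|_k.
\]
So $(f_{2n})$ and $(f_{2n+1})$ converge to maps which extend to isometries $h\colon E\to F$ and $h'\colon F\to E$. These are mutually inverse by \eqref{eq:baf}, and $|hx-f_0x|_k\le16\eps|x|_k$ on $X_0$ for all $k$. Isometric maps are $\eps$-good for every $\eps$, so (1) follows.

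Now let $X\subseteq E$ with $\dim X\le d$, and let $f\colon X\to E$ be $(l,\delta)$-isometric, where $\delta$ is the minimum of $\delta_{B_k}(m,\eps)$ over $k\le l$ and $m\le d$. Lemma~\ref{lem:good} replaces $f$ by an $\eps$-good map, and the first paragraph gives $h\in\Iso(E)$ with $|hx-fx|_k\le18\eps|x|_k$ for $k\le l$. This proves (2). Part (3) follows from (2), Lemma~\ref{lem:univ} and Proposition~\ref{prop:ext} with $X=\{0\}$.
\end{proof}

The vectors $[x]_n$ with $x\in\Et$ lie in the closed cone
\[
\Gamma_n=\{t\in\R^n\colon t_k\ge\rho_k(t_1,\dots,t_{k-1})\text{ for all }k,\ t_k=0\text{ if }B_k=\{0\}\}.
\]
They fill this cone, and can be chosen in a linear way.

\begin{lemma}\label{lem:iota}
There is a linear map $\iota\colon\R^n\to\Et$ such that each semi-norm $t\mapsto|\iota t|_k$ is monotone and $[\iota t]_n=t$ for $t\in\Gamma_n$.
\end{lemma}

\begin{proof}
Let $\mu_k(t)=|t_k|$ if $k\le n$ and $B_k\ne\{0\}$, and $\mu_k=0$ otherwise. The semi-norms $\hat\mu_k$ are monotone, and $\hat\mu_k(t)=t_k$ for $t\in\Gamma_n$ and $k\le n$. Apply Proposition~\ref{prop:unique}(3).
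\end{proof}

\section{Arbitrary Fra\"iss\'e Fr\'echet spaces}\label{sec:structure}

Call a sequence of monotone semi-norms $\Phi_n$ on $\R^n$ \emph{admissible} for $\tau$ if, for every $n$, the map $t\mapsto(\Phi_k(t_1,\dots,t_k))_{k\le n}$ is injective on $\Gamma_n$. The semi-norms $\Phi_n([\,\cdot\,]_n)$ and $|\cdot|_n$ then define the same isometric maps between subspaces of $\Et$. Our aim is the following

\begin{theorem}\label{thm:structure}
Let $(E,\{\|\cdot\|_n\}_{n\in\N})$ be a Fra\"iss\'e Fr\'echet space. There are a type $\tau$, an admissible sequence $(\Phi_n)$ and a linear homeomorphism identifying $E$ with $\Et$ such that
\[
\|x\|_n=\Phi_n(|x|_1,\dots,|x|_n)\qquad(x\in E,\ n\in\N).
\]
\end{theorem}

Fix $E$ and put $H=\Iso(E)$. The word \emph{invariant} will refer to $H$. By (F) with $d=1$, if $\|x\|_j=\|y\|_j$ for $j\le k$, then $x$ belongs to the $p_k$-closure of the orbit $Hy$. We construct by induction invariant semi-norms $|\cdot|_k$ on $E$ with the following properties, which are trivial for $k=0$.
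\begin{enumerate}
\item[(A$_k$)] The semi-norms $\max_{j\le k}|\cdot|_j$ and $p_k$ are equivalent.
\item[(B$_k$)] If $|x|_j\le|y|_j$ for $j\le k$, then $q(x)\le q(y)$ for every invariant $p_k$-continuous semi-norm $q$.
\end{enumerate}
The conclusion of (B$_k$) implies that $x$ lies in the $p_k$-closure of $\conv(Hy)$. Indeed, otherwise a $p_k$-continuous functional $\varphi$ separates $x$ from this symmetric set, and $q=\sup_{g\in H}|\varphi\circ g|$ satisfies $q(x)>q(y)$.

\begin{lemma}\label{lem:onto}
Assume \textup{(A$_k$)} and \textup{(B$_k$)}. Then $E/\ker p_k$ is complete under $p_k$, and there is $C$ such that each coset $x+\ker p_k$ contains a vector $x'$ with $p_{k+1}(x')\le Cp_k(x)$.
\end{lemma}

\begin{proof}
Choose $y\in E$ with $|y|_j>0$ for all $j\le k$ for which $|\cdot|_j\ne0$. The set $D=\conv(Hy)$ is bounded in $E$. By (A$_k$) and (B$_k$), its $p_k$-closure contains $\{x\colon p_k(x)\le c\}$ for some $c>0$. If $\xi$ belongs to the completion of $(E/\ker p_k,p_k)$ and $p_k(\xi)\le c$, we can therefore choose $d_m\in D$ successively with $p_k(\xi-\sum_{m=0}^n2^{-m}d_m)\le2^{-n-1}c$. The series converges in $E$. Its sum $x'$ represents $\xi$, and $p_{k+1}(x')\le2p_{k+1}(y)$.
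\end{proof}

Suppose that $|\cdot|_1,\dots,|\cdot|_{k-1}$ have been constructed. Until the end of the inductive step we write
\[
p=p_{k-1},\qquad P=p_k,\qquad\|\cdot\|=\|\cdot\|_k,\qquad N=\ker p,
\]
and $x\equiv y$ means that $x-y\in N$. By Lemma~\ref{lem:onto} there is $C$ such that
\begin{equation}\label{eq:lift}
\text{for all }x,z\in E\text{ there is }x'\equiv x\text{ with }P(x'-z)\le Cp(x-z).
\end{equation}
If $\|\cdot\|$ vanishes on $N$, then $P\le Cp$. In this case we put $|\cdot|_k=r_k=0$ and $B_k=\{0\}$, and (A$_k$), (B$_k$), (L$_k$) hold trivially. So assume that $\|\cdot\|$ does not vanish on $N$.

The key lemma says that an isometry can be made almost trivial modulo $N$ on additional vectors, with almost no change in the next semi-norm on the old ones. To prove it, we attach a tiny multiple of the new vector to a vector of $N$. This is hardly visible to $\|\cdot\|$, while the estimates in (F) are relative and so still control $p$.

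\begin{lemma}\label{lem:key}
Let $W\subseteq W'$ be finite-dimensional subspaces of $E$ and $\eps>0$. There is $\eta>0$ such that for every $g\in H$ with $p(gw-w)\le\eta p(w)$ on $W$ there is $h\in H$ with
\[
\|hw-gw\|\le\eps\|w\|\quad(w\in W),\qquad p(hw-w)\le\eps p(w)\quad(w\in W').
\]
\end{lemma}

\begin{proof}
Adding a vector of $N$ to $W$ does not affect the assumption on $g$. So we may assume that $W$ contains some $a\in N$ with $\|a\|=1$. The case $W'=W$ is trivial. The statements for $W\subseteq W_1$ and $W_1\subseteq W'$ together imply the one for $W\subseteq W'$, so we may assume that $W'=W\oplus\R x$.

Choose a functional $\lambda$ on $W$ with $\lambda(a)=1$ and $|\lambda(w)|\le\|w\|$. Write $W=W_0\oplus V$, where $W_0=\{w\in W\colon\|w\|=0\}$, and fix a basis of $V$. Given $g$, let $f_0\colon W\to E$ be the identity on $W_0$. On each basis vector $v$ of $V$ define it by \eqref{eq:lift}, so that $f_0v\equiv v$ and $\|f_0v-gv\|\le C\eta p(v)$. Since $\|\cdot\|$ is a norm on $V$ and $\|w-gw\|=0$ on $W_0$, we obtain
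\[
f_0w\equiv w,\qquad\|f_0w-gw\|\le c\eta\|w\|\qquad(w\in W),
\]
where $c$ does not depend on $g$ or $\eta$.

For $t>0$ define an injective map $J\colon W\to E$ and a map $f\colon J(W)\to E$ by
\[
Jw=w+t\lambda(w)x,\qquad f(Jw)=f_0w+t\lambda(w)x.
\]
Since $fy\equiv y$, the map $f$ preserves the first $k-1$ semi-norms exactly. Both $\|Jw\|$ and $\|fJw\|$ differ from $\|w\|$ by at most $(c\eta+t\|x\|)\|w\|$. Take $\delta$ from (F) for $\dim W$, $k$ and $\eps/2$; it does not depend on $t$. If $t$ and $\eta$ are small enough, then $f$ is $(k,\delta)$-isometric. We obtain $h\in H$ with $\|hy-fy\|_j\le\frac\eps2\|y\|_j$ for $y\in J(W)$ and $j\le k$.

In particular $p(hy-y)\le\eps p(y)$ on $J(W)$, and hence on $J(W)+N$. This space contains $x=(Ja-a)/t$, so it contains $W'$. Finally, for $w\in W$,
\begin{align*}
\|hw-gw\|&\le\|hJw-fJw\|+2t\|x\|\|w\|+\|f_0w-gw\|\\
&\le\bigl(\tfrac\eps2(1+t\|x\|)+2t\|x\|+c\eta\bigr)\|w\|,
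\end{align*}
which is at most $\eps\|w\|$ for small $t$ and $\eta$.
\end{proof}

Call a sequence $(g_j)$ in $H$ \emph{vertical} if $p(g_jx-x)\to0$ for all $x\in E$. For $W\subseteq N$ every $g\in H$ satisfies the assumption of Lemma~\ref{lem:key}. Letting $W$ and $W'$ increase to dense subspaces of $N$ and $E$, we conclude:
\begin{enumerate}
\item[(V)] For every $g\in H$ there is a vertical sequence $(g_j)$ such that $\|g_ja-ga\|\to0$ for all $a\in N$.
\end{enumerate}
Fix such a sequence $(\sigma_j)$ for $g=-\id$. We now define
\[
|x|=|x|_k=\tfrac12\sup\Bigl\{\limsup_j\|x-g_jx\|\colon(g_j)\text{ vertical}\Bigr\}.
\]
This is a semi-norm, and it is invariant because conjugates of vertical sequences are vertical. Clearly $|x|\le\|x\|$, and the sequence $(\sigma_j)$ shows that $|a|=\|a\|$ on $N$. If $x'\equiv x$ and $P(x')\le Cp(x)$, then
\[
\|x\|\le\|x'\|+|x-x'|\le|x|+2Cp(x).
\]
Thus (A$_k$) holds. We also put
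\[
r(x)=r_k(x)=\inf_{a\in N}|x+a|.
\]
This is an invariant semi-norm with $r\le|\cdot|$ and $r\le Cp$.

\begin{lemma}\label{lem:balls}
Let $x\in E$.
\begin{enumerate}
\item $|x-\sigma_jx|\to2|x|$.
\item $\sup\{|x+a|\colon a\in N,\ |a|\le t\}=|x|+t$ for all $t>0$.
\item If $|x|=1$, $a\in N$, $|a|=1$ and $\eps>0$, then there is $m\equiv x$ with $|m\pm a|\le1+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$. Take a vertical sequence $(g_j)$ which almost attains the supremum in the definition of $|x|$, and correct $g_jx$ by \eqref{eq:lift} for a suitable large $j$. This gives
\[
x'\equiv x\quad\text{with}\quad|x'|\le|x|+\eta,\qquad|x-x'|\ge2|x|-\eta.
\]
Put $b=(x-x')/2\in N$.

(1) We have $2|b-\sigma_jb|\to4|b|\ge4|x|-2\eta$, while $2|b-\sigma_jb|\le|x-\sigma_jx|+2|x'|$. Hence $\liminf|x-\sigma_jx|\ge2|x|-4\eta$. The upper estimate is clear.

(2) Choose $a\in N$ with $|a|=t$ and $|b+a|=|b|+t$. Then
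\[
|x+a|\ge2|b+a|-|x'-a|\ge|x|+t-2\eta.
\]

(3) The vector $m_0=(x+x')/2$ satisfies $m_0\equiv x$ and $|m_0\pm b|\le1+\eta$. Moreover $\bigl||b|-1\bigr|\le\eta/2$. The first $k$ semi-norms of $b$ and $|b|a$ agree, so $|gb-a|<\eta$ for some $g\in H$. By (V) and \eqref{eq:lift} there are $h\in H$ and $m\equiv x$ with $|hb-a|<\eta$ and $|m-hm_0|<\eta$. Then $|m\pm a|\le1+3\eta$.
\end{proof}

The next lemma expresses that $N$ is an $M$-ideal with respect to $|\cdot|$.

\begin{lemma}\label{lem:M}
Let $W\subseteq E$ and $A\subseteq N$ be finite-dimensional, $K\subseteq W\times A$ compact and $\eps>0$. There is a linear map $s\colon W\to E$ with $sw\equiv w$ on $W$ and
\[
\bigl||sw+a|-\max\{r(w),|a|\}\bigr|\le\eps\qquad((w,a)\in K).
\]
\end{lemma}

\begin{proof}
Put $T_j=(\id+\sigma_j)/2$ and fix a free ultrafilter $\mathcal U$ on $\N$. Denote by $|\cdot|^*$ the norm on the dual of $(E,|\cdot|)$. Given $\varphi$ in this dual, let $\alpha$ be the norm of $\varphi\restriction N$, and put
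\[
\psi(x)=\lim_{\mathcal U}\varphi(T_jx),\qquad\chi=\varphi-\psi.
\]
Then $\psi$ vanishes on $N$. The vectors $x-T_jx=(x-\sigma_jx)/2$ have semi-norm at most $|x|$, and their distance to $N$ tends to zero by \eqref{eq:lift}. Hence $|\chi|^*\le\alpha$. For $x$, $a$, $m$ as in Lemma~\ref{lem:balls}(3), with $|m\pm a|\le1+\eta$, we have $\varphi(a)-\chi(m)=\chi(a-m)\le(1+\eta)\alpha$. Therefore
\begin{align*}
(1+\eta)|\varphi|^*\ge\varphi(m+a)&=\psi(x)+\chi(m)+\varphi(a)\\
&\ge\psi(x)+2\varphi(a)-(1+\eta)\alpha.
\end{align*}
Taking suprema over $x$ and $a$ and letting $\eta\to0$, we get $|\varphi|^*\ge|\psi|^*+\alpha$. So for all $w\in E$ and $a\in N$,
\begin{equation}\label{eq:weak}
\lim_{\mathcal U}\varphi(T_jw+a)\le|\psi|^*r(w)+\alpha|a|\le|\varphi|^*\max\{r(w),|a|\}.
\end{equation}

We may assume that $K$ is symmetric under $(w,a)\mapsto(-w,a)$. Let $(w_n,a_n)$ be finitely many points of $K$, let $M_n=\max\{r(w_n),|a_n|\}+\eps/3$, and let $j_0\in\N$. We claim that some $T\in\conv\{T_j\colon j\ge j_0\}$ satisfies $|Tw_n+a_n|<M_n$ for all $n$. Otherwise the Hahn--Banach theorem, applied in a finite power of $(E,|\cdot|)$, gives bounded functionals $\varphi_n$, not all zero, with
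\[
\sum_n\varphi_n(T_jw_n+a_n)\ge\sum_n|\varphi_n|^*M_n\qquad(j\ge j_0).
\]
This contradicts \eqref{eq:weak}.

All such $T$ are non-expansive for $|\cdot|$. Hence, if the points form a sufficiently fine net, then $|Tw+a|\le\max\{r(w),|a|\}+2\eps/3$ on $K$. For large $j_0$ the numbers $p(Tw-w)$ are as small as we wish on a basis of $W$. Correcting $T$ on this basis by \eqref{eq:lift}, we obtain $s$ with $sw\equiv w$ and the required upper estimate.

For the lower estimate, note that always $|sw+a|\ge r(w)$. If $|a|\ge r(w)$, then also $|sw+a|\ge2|a|-|s(-w)+a|\ge|a|-\eps$.
\end{proof}

\begin{lemma}\label{lem:B}
Condition \textup{(B$_k$)} holds.
\end{lemma}

\begin{proof}
Let $q$ be an invariant $P$-continuous semi-norm. Suppose first that $x\equiv y$ and $\|x\|\le\|y\|$. Take $a\in N$ with $\|a\|=1$, and $t_1\le0\le t_2$ with $\|x+t_1a\|=\|x+t_2a\|=\|y\|$. Both vectors lie in the $P$-closure of $Hy$, so $q(x)\le q(y)$ by convexity. This applies in particular to $q=|\cdot|$. Hence, for $x\equiv y$, the inequality $|x|<|y|$ forces $\|x\|<\|y\|$. Thus
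\begin{equation}\label{eq:fibre}
x\equiv y\ \text{ and }\ |x|<|y|\quad\Longrightarrow\quad q(x)\le q(y).
\end{equation}

Now let $|x|_j\le|y|_j$ for all $j\le k$, and let $\eps>0$. By Lemma~\ref{lem:balls}(2) there is $y'\equiv y$ with $P(y'-y)\le\eps$ and $|y'|>|y|$. Choose $a\in N$ with $|y|<|a|<|y'|$. By (B$_{k-1}$) and \eqref{eq:lift} there are a convex combination $z=\sum_n\alpha_ng_ny$, where $g_n\in H$, and a vector $x'\equiv z$ such that $P(x'-x)\le\eps$ and $|x'|<|a|$. Since $r(g_ny)\le|y|<|a|$, Lemma~\ref{lem:M} gives a map $s$ on the span of the vectors $g_ny$ with $sw\equiv w$ and
\[
|sg_ny+a|<|y'|=|g_ny'|\ \text{ for all }n,\qquad|sz+a|>|x'|.
\]
By \eqref{eq:fibre},
\[
q(x')\le q(sz+a)\le\sum_n\alpha_nq(sg_ny+a)\le\sum_n\alpha_nq(g_ny')=q(y').
\]
Letting $\eps\to0$ we get $q(x)\le q(y)$.
\end{proof}

Let $B_k=N/\ker P$, with the norm induced by $\|\cdot\|$, or equivalently by $|\cdot|$. It is a closed subspace of $(E/\ker P,P)$. Lemma~\ref{lem:onto} now applies at level $k$, so $B_k$ is a separable Banach space.

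\begin{lemma}\label{lem:Bk}
The space $B_k$ is Fra\"iss\'e, and $|\cdot|$ is a $B_k$-semi-norm on every finite-dimensional subspace of $E$. If $r\ne0$, then $B_k$ is isometric to $\G$.
\end{lemma}

\begin{proof}
The group $H$ acts on $B_k$ by bijective isometries. A $\delta$-isometric map $X\to B_k$ lifts to a map $X\to N$, which is $(k,\delta)$-isometric if the first $k-1$ semi-norms of $X$ are taken to be zero. So (F) for $E$ implies (F) for $B_k$.

Let $Y\subseteq E$ be finite-dimensional. By \eqref{eq:lift} there are maps $u_j\colon Y\to N$ with $P(u_jy-(y-\sigma_jy)/2)\to0$ for all $y\in Y$. Then $|u_jy|\to|y|$ by Lemma~\ref{lem:balls}(1), and Lemma~\ref{lem:banach}(1) gives the second assertion.

Finally, let $r(x)=1$, and suppose that $A\subseteq N$ with the semi-norm $|\cdot|$ is isometric to $\ell_\infty^n$. By Lemma~\ref{lem:M}, the norm $\max\{|t|,|a|\}$ on $\R\times A$ is a pointwise limit of semi-norms of the form $|t\,sx+a|$. These are $B_k$-semi-norms by the second assertion. Hence $B_k$ contains $\ell_\infty^{n+1}$ isometrically. By induction and Lemma~\ref{lem:banach}(3), $B_k$ is isometric to $\G$.
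\end{proof}

\begin{lemma}\label{lem:L}
Condition \textup{(L$_k$)} holds for $|\cdot|_1,\dots,|\cdot|_k$, $B_k$ and $r_k=r$.
\end{lemma}

\begin{proof}
Let $X$, $Y$, $T$, $\nu$ and $\delta$ be as in (L$_k$). We first reduce to the case where $\nu$ is a norm. If $r(x)=0$, then any sequence $a_j\in N$ with $|x+a_j|\to0$ is Cauchy in $B_k$, so $|x+a|=0$ for some $a\in N$. Write $X+\ker\nu=X\oplus Y_1$ with $Y_1\subseteq\ker\nu$. Adding to $T$ a map with values in $N$ which vanishes on $X$, we may therefore assume that $|Ty|=0$ on $Y_1$. Now we may replace $X$ by $X+\ker\nu$, put $S=T$ on $\ker\nu$, and work in a complement of $\ker\nu$.

So let $\nu$ be a norm; then $T$ is injective on $X$. Let $\theta>0$. Take $\eta\le\theta$ from Lemma~\ref{lem:key} for $T(X)\subseteq T(Y)$ and $\theta$. Then take $\gamma\le\theta$ from (F) for $\dim X$, $k$ and $\eta$. Choose $u\colon Y\to N$ with $|uy|=\nu(y)$, and note that $\max\{r(Ty),|uy|\}=\nu(y)$. Lemma~\ref{lem:M} with $K=\{(Ty,uy)\colon\nu(y)=1\}$ gives a map $S_0=sT+u$ with
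\[
S_0y\equiv Ty,\qquad(1+\gamma)^{-1}\nu(y)\le|S_0y|\le(1+\gamma)\nu(y).
\]

The map $f\colon T(X)\to E$ defined by $f(Tx)=S_0x$ satisfies $fw\equiv w$ and is $\gamma$-isometric for $|\cdot|$. By (B$_k$) it is $(k,\gamma)$-isometric for the original semi-norms. Hence there is $g\in H$ with $\|gw-fw\|\le\eta\|w\|$ and $p(gw-w)\le\eta p(w)$ on $T(X)$. Let $h$ be given by Lemma~\ref{lem:key}, and put $S_1=h^{-1}S_0$. Then $|S_1y|=|S_0y|$ and
\[
p(S_1y-Ty)\le\theta p(Ty)\quad(y\in Y),\qquad|S_1x-Tx|\le2\theta\|Tx\|\quad(x\in X).
\]
Let $S=T$ on $X$. For $y$ in a fixed basis of a complement of $X$, use \eqref{eq:lift} to choose $Sy\equiv Ty$ with $P(Sy-S_1y)\le C\theta p(Ty)$. Then $Sy\equiv Ty$ and $|Sy-S_1y|\le c\theta\nu(y)$ on all of $Y$, with $c$ independent of $\theta$. For small $\theta$ the map $S$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The induction has produced $|\cdot|_k$, $r_k$ and $B_k$ for all $k$, and we identify $B_k$ with $\G$ when $r_k\ne0$. It remains to express $r_k$ and $\|\cdot\|_k$ by monotone semi-norms.

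We have $r_1=0$. Suppose that for $k\le n$ we have found monotone semi-norms $\rho_k$ with $r_k(x)=\rho_k([x]_{k-1})$, and with $\rho_k=0$ if $r_k=0$. Equip $E/\ker p_n$ with the semi-norms $|\cdot|_1,\dots,|\cdot|_n,0,0,\dots$ By Lemmas~\ref{lem:onto}, \ref{lem:Bk} and~\ref{lem:L}, it is a model of the type $(B_k,\rho_k)_{k\le n}$ followed by zeros. Proposition~\ref{prop:unique}(1) and Lemma~\ref{lem:iota} give a map into this quotient, which we lift to $\iota\colon\R^n\to E$.

Let $q$ be an invariant $p_n$-continuous semi-norm. By (B$_n$), the semi-norm $q\circ\iota$ is monotone. Since $[\iota[x]_n]_n=[x]_n$, condition (B$_n$) also gives $q(x)=(q\circ\iota)([x]_n)$ for all $x\in E$. So we can put
\[
\Phi_n(t)=\|\iota t\|_n,\qquad\rho_{n+1}(t)=r_{n+1}(\iota t).
\]
If $\Phi_1,\dots,\Phi_n$ take the same values at $t,t'\in\Gamma_n$, then $\iota t'$ lies in the $p_n$-closure of $H\iota t$, whence $t=[\iota t]_n=[\iota t']_n=t'$.

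We have obtained a type $\tau$ and an admissible sequence $(\Phi_n)$. The semi-norms $|\cdot|_k$ generate the topology of $E$ and make it a model of type $\tau$. By Proposition~\ref{prop:unique}(1) this model is isometric to $\Et$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $E$ be a Fra\"iss\'e Fr\'echet space and $\eps>0$.
\begin{enumerate}
\item Let $X\subseteq Y$ be finite-dimensional Fr\'echet spaces with $Y$ finitely representable in $E$. Then every isometric embedding $f\colon X\to E$ extends to an $\eps$-isometric embedding $Y\to E$.
\item For every finite-dimensional $X\subseteq E$ and every isometric embedding $f\colon X\to E$ there is $g\in\Iso(E)$ with $\|gx-fx\|_n\le\eps\|x\|_n$ for all $x\in X$ and all $n\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $E$ as in Theorem~\ref{thm:structure}. By Lemma~\ref{lem:univ} we may assume in (1) that $Y\subseteq E$, so that $Y$ with the semi-norms $|\cdot|_k$ belongs to $\Kt$. By admissibility, $f$ preserves these semi-norms. Propositions~\ref{prop:ext} and~\ref{prop:unique}(1) give both conclusions for the semi-norms $|\cdot|_k$. Since each $\Phi_n$ is monotone and homogeneous, the same estimates hold for $\|\cdot\|_n$.
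\end{proof}

Taking $X=\{0\}$, we see that the class of spaces $Y$ in (1) cannot be enlarged. For $B_k=\G$ and $\rho_k(t)=|t_{k-1}|$, $k\ge2$, the space $\Et$ is $\G^\N$, and (1) is \cite[Theorem~3.3]{BKK}. A product of infinitely many non-zero Banach spaces has no continuous norm, so Theorem~\ref{thm:structure} also gives the following

\begin{cor}
Every Fra\"iss\'e Fr\'echet space is isomorphic to a countable product of Fra\"iss\'e Banach spaces. If it admits a continuous norm, then it is normable.
\end{cor}

\section{Final remarks}

In this section $E$ denotes the space $\Et$ with the semi-norms $\|x\|_n=\Phi_n([x]_n)$, where $(\Phi_n)$ is admissible. We need one more lemma.

\begin{lemma}\label{lem:amalg}
Let $X\subseteq E$ be finite-dimensional and $f\colon X\to E$ linear. Suppose that $X\oplus X$ is made a member of $\Kt$ in such a way that $|(x,0)|_k=|x|_k$ and $|(0,x)|_k=|fx|_k$ for all $x$ and $k$. Then for every $\eps>0$ there is $g\in\Iso(E)$ with
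\[
\|gx-fx\|_n\le\Phi_n([(x,-x)]_n)+\eps(\|x\|_n+\|fx\|_n)\qquad(x\in X,\ n\in\N).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:unique} there are an isometric map $u\colon X\oplus X\to\Et$ and $g_1,g_2\in\Iso(\Et)$ with $|g_1x-u(x,0)|_k\le\eps|x|_k$ and $|g_2fx-u(0,x)|_k\le\eps|fx|_k$ for all $k$. Take $g=g_2^{-1}g_1$.
\end{proof}

For graded spaces, Theorem~\ref{thm:structure} has an exact converse.

\begin{prop}\label{prop:graded}
Up to isometry, the graded Fra\"iss\'e Fr\'echet spaces are precisely the spaces $\Et$ equipped with an increasing sequence of semi-norms $\|x\|_n=\Phi_n([x]_n)$, where $\tau$ is a type and $(\Phi_n)$ is admissible.
\end{prop}

\begin{proof}
We have to show that such a space $E$ is Fra\"iss\'e. As the semi-norms increase, admissibility and Lemma~\ref{lem:iota} show that $\Phi_n$ vanishes on $\Gamma_n$ only at $0$. So $\{t\in\Gamma_n\colon\Phi_n(t)\le2\}$ is compact, and $\|\cdot\|_n$ is equivalent to $\max_{k\le n}|\cdot|_k$. In particular, $E$ is a separable Fr\'echet space.

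Fix $d$, $l$ and $\theta>0$, and choose $c$ with $|\cdot|_k\le c\|\cdot\|_k$ for $k\le l$. Let $X\subseteq E$ with $\dim X\le d$, and let $f\colon X\to E$ be $(l,\delta)$-isometric with $\delta\le1$. On the compact sets above, the injective maps in the definition of admissibility have uniformly continuous inverses. Normalizing $\|x\|_k=1$ and using that the semi-norms increase, we get
\[
\bigl||fx|_k-|x|_k\bigr|\le\eta(\delta)\|x\|_k\qquad(x\in X,\ k\le l),
\]
where $\eta(\delta)\to0$ as $\delta\to0$, independently of $X$ and $f$.

Choose $u_k,v_k\colon X\to B_k$ with $\|u_kx\|=|x|_k$ and $\|v_kx\|=|fx|_k$. Apply Lemma~\ref{lem:banach}(4) to $(X,2c\|\cdot\|_k)$. If $\delta$ is small enough in terms of $d$, $l$ and $\theta$, we may assume that $\|u_kx-v_kx\|\le\theta\|x\|_k$ for $k\le l$. Now apply \eqref{eq:hat} to $\mu_k(x,y)=\|u_kx+v_ky\|$. By induction, $\hat\mu_k(x,-x)\le c'\theta\|x\|_k$ for $k\le l$. By \eqref{eq:hat2} and Lemma~\ref{lem:amalg} there is $g\in\Iso(E)$ with $\|gx-fx\|_n\le c''\theta\|x\|_n$ for $n\le l$. The constants $c'$ and $c''$ depend only on $E$ and $l$, so (F) follows.
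\end{proof}

We return to \cite[Problem~5.2]{KL}, which asks whether a $\mathcal K$-Fra\"iss\'e Fr\'echet space must be $\mathcal K_\omega$-Fra\"iss\'e. We take for $\mathcal K$ the class of all finite-dimensional subspaces with finitely many semi-norms, and understand the question as whether (F) implies the same condition with $l=\infty$. For isometric maps it does, by Theorem~\ref{thm:main}(2). For almost isometric maps, the only obstruction is the dependence of $\delta$ on $l$.

\begin{prop}\label{prop:minimax}
Let $E$ be Fra\"iss\'e, $X\subseteq E$ finite-dimensional, $f\colon X\to E$ a $\delta$-isometric embedding and $c\ge0$. Suppose that for every $l$ there is $g_l\in\Iso(E)$ with $\|g_lx-fx\|_n\le c\|x\|_n$ for $x\in X$ and $n\le l$. Then for every $\eps>0$ there is $g\in\Iso(E)$ with
\[
\|gx-fx\|_n\le(c+\eps)\|x\|_n\qquad(x\in X,\ n\in\N).
\]
In particular, if $\delta$ in \textup{(F)} can be chosen independently of $l$, then \textup{(F)} holds for $l=\infty$.
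\end{prop}

\begin{proof}
Represent $E$ as in Theorem~\ref{thm:structure}. By the Arzel\`a--Ascoli theorem and a diagonal argument, the limits $|(x,y)|_k=\lim_l|g_lx+fy|_k$ exist along a subsequence, for all $x,y\in X$ and all $k$. By Lemma~\ref{lem:banach}(1) they make $X\oplus X$ a member of $\Kt$. Moreover $\Phi_n([(x,-x)]_n)=\lim_l\|g_lx-fx\|_n\le c\|x\|_n$. Apply Lemma~\ref{lem:amalg}.
\end{proof}

This obstruction does occur, so the general answer is negative.

\begin{prop}\label{prop:example}
The space $\G^\N$ with the semi-norms $\|x\|_n=\sum_{k\le n}\|x_k\|$ is a graded Fra\"iss\'e Fr\'echet space which fails \textup{(F)} for $l=\infty$, $d=1$ and every $\eps<2$.
\end{prop}

\begin{proof}
The space is Fra\"iss\'e by Proposition~\ref{prop:graded}, with $B_k=\G$ and $\rho_k=0$. Given $\delta>0$ and a unit vector $b\in\G$, let
\[
x=(b,\delta b,0,\delta b,0,\dots),\qquad y=(b,0,\delta b,0,\delta b,\dots).
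\]
Then $\|x\|_n=1+\delta\lfloor n/2\rfloor$ and $\|y\|_n=1+\delta\lfloor(n-1)/2\rfloor$, so $x\mapsto y$ defines a $\delta$-isometric map on $\R x$. Every isometry $g$ preserves the norm of each coordinate. Hence $\|gx-y\|_n\ge\delta(n-1)$, and so $\liminf_n\|gx-y\|_n/\|x\|_n\ge2$.
\end{proof}

\begin{rem}
We have not determined the possible factors $B_k$. Whether $\G$ and the spaces $L_p[0,1]$, $p\ne4,6,8,\dots$, are the only separable infinite-dimensional Fra\"iss\'e Banach spaces is a problem posed in \cite{FLMT}. We also do not know whether Theorem~\ref{thm:main} remains true if (F) is assumed only for $\delta=0$. The proof of Lemma~\ref{lem:key} uses that one positive $\delta$ works for all subspaces of a given dimension.
\end{rem}

\end{document}
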